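# DERIVED SUBGROUPS OF ω-CATEGORICAL PSEUDOFINITE GROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Macpherson and Tent conjecture that $\omega$-categorical pseudofinite groups are finite-by-abelian-by-finite. This is true up to an index which is quasi-polynomial in the order of the derived subgroup: an $\omega$-categorical ultraproduct $G$ of finite groups has a definable finite-by-abelian subgroup $H$ with $\log|G:H|\le k(\log|G'|)^3$ for some $k<\omega$. No rank or chain condition is assumed. The conjecture itself is not settled.

## INTRODUCTION

An $\omega$-categorical group is known to be finite-by-abelian-by-finite if it is superstable [BCM], smoothly approximable [CH], supersimple [EW], of finite burden [DW], or finite-dimensional [In]. Macpherson and Tent [MT] conjecture the same for pseudofinite groups. They deduce from [Ma] that such a group is nilpotent-by-finite, reduce the problem to class two, and show by counting that the groups of Saracino and Wood, and several related groups, are not pseudofinite. Their count uses the extension axioms of these particular groups. The general theorems above use a rank or a chain condition, which pseudofiniteness does not supply.

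We shall prove a weak form of the conjecture for all $\omega$-categorical pseudofinite groups (Theorem 5.1). This falls short of the conjecture: our bound on the index depends on $|G'|$, and says nothing when $G'$ is large compared with $G$. It shows that a counterexample must have a large derived subgroup in all sufficiently good finite approximations. We also obtain a first-order criterion for a group not to be pseudofinite (Corollary 5.3), a bound on commutators with small subgroups, and a version for rings.

The proof recovers a subgroup, up to commensurability, from a single generic element, and applies this to graphs of automorphisms. For one-based groups this technique is found in [HP] and [Wa, Section 5]. Here commensurability will allow an index which is infinite but small, and counting will take the place of forking.

## 1. SMALL SETS

Throughout, $M$ is an infinite ultraproduct of finite structures in a countable language, and its theory is $\omega$-categorical. Definable sets may be imaginary and may use parameters. Every definable set $X$ is internal, so it has a cardinality $|X|\in\mathbb N^*$. Counting arguments for finite sets apply to internal sets. In particular, a non-empty definable family of sets has members of least and of greatest cardinality. The word *finite* keeps its standard meaning. Logarithms are to base $2$, and $x\lesssim y$ means that $x\le ky$ for some $k<\omega$.

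By the Ryll-Nardzewski Theorem, a sort has only finitely many subsets definable over a given finite tuple $t$. Hence any union of $t$-definable subsets of one sort is $t$-definable, and the finite members of a definable family have bounded size. Moreover, if $X$ is a $t$-definable subset of a $t$-definable group, the sets $(X\cup X^{-1}\cup\{1\})^k$ are eventually constant. So $\langle X\rangle$ is $t$-definable, and

$$|\langle X\rangle|\le (2|X|+1)^k\quad\text{for some }k<\omega. \tag{$*$}$$

**Fact 1.1.** *[MT, Lemma 2.1] The theory of $M$ does not have the strict order property. Thus in any definable family of sets, chains under inclusion have bounded finite length.*

The corresponding condition for intersections of subgroups may fail, even up to finite index.

**Example.** Let $V=\mathbb F_2^{\,j^4}$, let $S$ have $2^{j^2}$ elements, and for $t\in S$ let $K_t$ be the kernel of a random linear map $V\to\mathbb F_2^{\,j}$, chosen independently. For fixed $k$, the following hold with probability tending to $1$ as $j\to\infty$.

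1. Any $k$ of these maps are jointly surjective. Indeed, there are at most $2^{kj^2}$ choices, and each fails with probability at most $2^{kj-j^4}$.
2. If $L_0\le L\le V$ and $\dim L\le k$, then $K_t\cap L=L_0$ for at least $k$ values of $t$. Indeed, each $t$ succeeds with probability at least $2^{-kj-1}$. So a given pair fails with doubly exponentially small probability, and there are at most $2^{kj^4+k^2}$ pairs.

These properties allow a back-and-forth between finite substructures of $(V,+,S,\,x\in K_t)$: we use (1) to add a vector and (2) to add an index. The limit theory is therefore $\omega$-categorical and pseudofinite. But for distinct $t_0,t_1,\dots$ each group $\bigcap_{i\le n}K_{t_i}$ has infinite index in the preceding one.

From now on $s\in\mathbb N^*$ is an infinite number, which we shall specify in each application.

**Definition 1.2.** An internal set $X$, or its cardinality, is *small* if $|X|\le s^k$ for some $k<\omega$. A $\emptyset$-definable abelian group is *reduced* if it has no non-zero small $\emptyset$-definable subgroup.

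Finite products of small sets are small. A $\emptyset$-definable abelian group has a greatest small $\emptyset$-definable subgroup, and the quotient by it is reduced.

**Lemma 1.3.** *Let $A$ be reduced, and $(B_t:t\in P)$ a $\emptyset$-definable family of non-zero subgroups of $A$, with $P$ small and non-empty. Then a member of greatest cardinality is not small.*

*Proof.* Otherwise $\bigcup_t B_t$ is small. By $(*)$ it generates a non-zero small $\emptyset$-definable subgroup. □

## 2. COMMENSURABILITY

The next lemma will do the work usually done by the theorem of Schlichting [Sc] and Bergman and Lenstra [BL]. Conjugate subgroups need not have the same cardinality in $M$, which is the reason for the maximality assumption.

**Lemma 2.1.** *Let $A$ be a $\emptyset$-definable abelian group, and $(H_t:t\in P)$ a $\emptyset$-definable family of subgroups, with $P$ small. If $H$ is a member of greatest cardinality, then there are $h\in H$ and an $h$-definable subgroup $K\ge H$ such that $K/H$ is small.*

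*Proof.* The subgroups $H\cap H_t$ of index greater than $|P|$ in $H$ cannot cover $H$. Choose $h\in H$ outside all of them, and let $K$ be generated by those $H_t$ which contain $h$. Then $K$ is $h$-definable and contains $H$. If $h\in H_t$, then $|H_t|\le|H|$ gives
$$|H_t:H\cap H_t|\le|H:H\cap H_t|\le|P|.$$
Hence $K/H$ is generated by a definable set of cardinality at most $|P|^2$, and is small by $(*)$. □

**Definition 2.2.** Let $H\ne0$ and $A$ be $t$-definable abelian groups. A *non-singular system from $H$ to $A$ over $t$* is an additive group of $t$-definable homomorphisms $H\to A$ whose non-zero elements are all injective.

**Proposition 2.3.** *Let $A$ be reduced. Then there is $n<\omega$ such that, whenever $t$ belongs to a small $\emptyset$-definable set, every non-singular system to $A$ over $t$ has at most $n$ elements.*

Note that $n$ does not depend on the length or sort of $t$.

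*Proof.* Let $n-1$ be the number of $\emptyset$-definable subsets of $A^2\times A^2$. For any $h\in A^2$, at most $n-1$ subsets of $A^2$ are $h$-definable.

Consider a non-singular system $\Phi\neq0$ from $H$ to $A$ over $t$, and let $Z$ be a minimal non-zero $t$-definable subgroup of $H$. The $t$-definable endomorphisms of $Z$ form a finite division ring, hence a finite field $F$. The $t$-definable homomorphisms $Z\to A$ form a finite vector space over $F$, say with basis $f_1,\dots,f_m$. Restriction to $Z$ is injective on $\Phi$, so $q:=|F|^m\ge|\Phi|$.

The map $f:Z^m\to A$ given by $f(\bar z)=\sum_i f_i(z_i)$ is injective. Otherwise, take a minimal non-zero $t$-definable subgroup of its kernel. Some projection maps this subgroup isomorphically onto $Z$. It therefore has the form $\{(e_1z,\dots,e_mz):z\in Z\}$, with $e_i\in F$ not all zero. Then $\sum_i f_ie_i=0$, a contradiction.

Put $B_t=f(Z^m)$. The matrix ring $M_m(F)$ acts on $B_t$ by $t$-definable endomorphisms, and contains a field of order $q$. A generator of the multiplicative group of this field gives a $t$-definable automorphism $\sigma_t$ of $B_t$ such that
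$$\sigma_t^i-\sigma_t^j\ \text{ is injective for }\ 1\le i<j\le q-1 .$$

Let $P$ be the set of realizations of $\mathrm{tp}(t)$. It is $\emptyset$-definable and small. For every $u\in P$ the same formulas define a non-zero subgroup $B_u\le A$ and an automorphism $\sigma_u$ with the displayed property. Choose $u$ with $|B_u|$ maximal. By Lemma 1.3, $B_u$ is not small.

Let $\Gamma_i\le A^2$ be the graph of $\sigma_u^i$. Then $\Gamma_1$ has greatest cardinality among the graphs of the automorphisms indexed by $P$. Lemma 2.1 yields $h\in A^2$ and an $h$-definable group $K\ge\Gamma_1$ with $K/\Gamma_1$ small. Put
$$K_i=\{(x_0,x_i):\exists x_1\ldots x_{i-1}\ \textstyle\bigwedge_{j<i}(x_j,x_{j+1})\in K\}.$$
This is an $h$-definable subgroup of $A^2$ containing $\Gamma_i$. In the group of sequences $(x_0,\dots,x_i)$ with all consecutive pairs in $K$, those with all consecutive pairs in $\Gamma_1$ have index at most $|K:\Gamma_1|^i$. So $K_i/\Gamma_i$ is small.

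Suppose $K_i=K_j$ for some $1\le i<j\le q-1$. Since $\Gamma_i\cap\Gamma_j=0$, the group $\Gamma_j\cong B_u$ embeds into $K_i/\Gamma_i$, which is impossible. Thus $K_1,\dots,K_{q-1}$ are distinct, and $|\Phi|\le q\le n$. □

## 3. MODULES

We shall meet non-singular systems whose source lies in a reduced group, but whose target varies with the parameters. In this section we turn such a system around. The argument uses submodules of minimal slope, as is usual for representations of quivers.

**Fact 3.1.** *[Ba] A countable $\omega$-categorical module over a countable ring is a direct sum of finite modules of finitely many isomorphism types.*

**Proposition 3.2.** *Let $X$ and $Y$ be $t$-definable vector spaces over $\mathbb F_p$, with $X$ infinite and $|Y|\le|X|^m$, where $0<m<\omega$. Suppose there is a non-singular system of dimension $d$ from $X$ to $Y$ over $t$. Then there is a non-singular system to $X$ over $t$ of dimension at least $d/m$.*

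*Proof.* A pair of $\mathbb F_p$-spaces with $d$ linear maps from the first to the second is a module over a finite ring, the path algebra of the quiver with two vertices and $d$ parallel arrows. We write such a module as $L=X_L\oplus Y_L$. A basis of the given system makes $D=X\oplus Y$ into a module, whose theory is $\omega$-categorical.

By Fact 3.1, a countable elementary submodule of $D$ is a direct sum of copies of pairwise non-isomorphic finite indecomposable modules $N_1,\dots,N_e$, all of which occur. Put $N=\bigoplus_iN_i$. Positive primitive (pp) formulas commute with direct sums. So an implication between pp formulas holds in $N$ iff it holds in $D$.

We claim that for some $i$ we have $X_{N_i}\ne0$ and $\dim Y_{N_i}\le m\dim X_{N_i}$.

Let $E=\mathrm{End}(N)$. Every $E$-submodule of $N^k$ is pp-definable. Indeed, $E\bar a$ is defined by the formula asserting that some homomorphism from $N$ takes $\bar a$ to $\bar x$, and finite sums of pp-definable subgroups are pp-definable. Choose composition series for the $E$-modules $X_N$ and $Y_N$. The pp formulas defining them also define series in $X$ and $Y$. If two composition factors are isomorphic, the graph of an isomorphism lifts to an $E$-submodule of $N^2$, and so is given by a pp formula. That this formula induces a bijection between the two factors is expressed by implications between pp formulas. Hence the corresponding factors in $D$ are definably isomorphic, and have the same cardinality.

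Since the $N_i$ are indecomposable and pairwise non-isomorphic, $E$ has simple modules $S_1,\dots,S_e$, where the projection onto $N_i$ acts as the identity on $S_i$ and as zero on the others. So $S_i$ occurs $\dim X_{N_i}/\dim S_i$ times in $X_N$, and $\dim Y_{N_i}/\dim S_i$ times in $Y_N$. It follows that there are $w_i\ge0$ in $\mathbb R^*$ with
$$\log|X|=\sum_iw_i\dim X_{N_i}\qquad\text{and}\qquad\log|Y|=\sum_iw_i\dim Y_{N_i}.$$
As $\log|X|>0$ and $\log|Y|\le m\log|X|$, the claim follows.

Among the submodules $L\le N$ with $X_L\ne0$, choose one with $\mu=\dim Y_L/\dim X_L$ minimal, and of least dimension subject to this. Then $\mu\le m$ by the claim, and $L$ is generated by $X_L$. Non-singularity passes from $D$ to $N$, so the $d$ images of a non-zero element of $X_L$ are linearly independent. Hence
$$\dim X_L\ge\dim Y_L/m\ge d/m.$$

Let $f:L\to N$ be a non-zero homomorphism, with image $I$ and kernel $K$. Then $X_I\ne0$, so $\dim Y_I\ge\mu\dim X_I$, whence $\dim Y_K\le\mu\dim X_K$. As $K\neq L$, our choice of $L$ forces $X_K=0$, and then $Y_K=0$. Thus every non-zero homomorphism $L\to N$ is injective. This is a conjunction of implications between pp formulas, so it is also true of homomorphisms $L\to D$.

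Now $H=\mathrm{Hom}(L,D)$ is a non-zero $t$-definable group. For non-zero $x\in X_L$, evaluation at $x$ is an injective $t$-definable homomorphism $H\to X$. The evaluation maps form the required system. □

## 4. BILINEAR MAPS

In this section $\beta:U\times V\to W$ is a $\emptyset$-definable bilinear map between $\emptyset$-definable abelian groups. For subsets $A\subseteq U$ and $B\subseteq V$, we write $\beta(A,B)$ for the subgroup generated by the values of $\beta$ on $A\times B$. The subgroups
$$U_f=\{a\in U:\beta(a,V)\text{ is finite}\},\qquad V_f=\{v\in V:\beta(U,v)\text{ is finite}\}$$
are $\emptyset$-definable. The first lemma is standard; compare [DW, Section 5].

**Lemma 4.1.** *If $U_f=U$, then $V_f$ has finite index in $V$, and $\beta(U,V_f)$ is finite.*

*Proof.* Let $b<\omega$ bound $|\beta(a,V)|$ for $a\in U$. Then $\beta$ vanishes on a proportion at least $1/b$ of $U\times V$. This proportion is the mean of $1/|\beta(U,v)|$ over $v\in V$. So $|\beta(U,v)|\le2b$ for a proportion at least $1/(2b)$ of $V$, and $|V:V_f|\le2b$.

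Define a group on $U\times V_f\times W$ by
$$(a,v,w)(a',v',w')=(a+a',\,v+v',\,w+w'+\beta(a,v')).$$
Its conjugacy classes have bounded finite size. By Neumann's theorem [Ne] such a group has finite derived subgroup, and here the derived subgroup is $\beta(U,V_f)$. □

We first bound the values of $\beta$ in terms of one argument.

**Theorem 4.2.** *If $U$ is infinite, it has a $\emptyset$-definable subgroup $U_0$ of finite index such that $\log|\beta(U_0,V)|\lesssim(\log|U|)^2$.*

*Proof.* Put $s=|U|^{\lceil\log|U|\rceil}$. An internal subgroup of $U$ is internally generated by $\lceil\log|U|\rceil$ elements, so there are at most $s$ such subgroups.

Replace $U$ by its least $\emptyset$-definable subgroup of finite index, and $W$ by its quotient by the greatest small $\emptyset$-definable subgroup. Then factor out the annihilator of $U$ in $V$. Now $W$ is reduced, and it suffices to show that $V=0$.

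Apply Lemma 4.1, with the arguments interchanged, to $U\times V_f$. Since $U$ has no proper $\emptyset$-definable subgroup of finite index, $\beta(U,V_f)$ is finite, and therefore zero. Hence $V_f=0$.

Suppose $V\ne0$. Let $L\le U$ be maximal among the annihilators of non-zero elements of $V$, and put $H=\{v\in V:\beta(L,v)=0\}$. Every non-zero element of $H$ has annihilator exactly $L$. So $\beta(a,\cdot)$ is injective on $H$ for all $a\notin L$. Each finite subgroup $\Phi$ of $U/L$ thus gives a non-singular system from $H$ to $W$. It is defined over the canonical parameter of $L$ together with representatives for $\Phi$, and this tuple lies in a small $\emptyset$-definable set. But $U/L$ is infinite and locally finite, so $\Phi$ can be arbitrarily large. This contradicts Proposition 2.3. □

To bound an argument in terms of the values, we shall let the characters of $W$ act instead. They need not be definable, and this is where Section 3 is used.

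**Proposition 4.3.** *Suppose that for every $d<\omega$, every definable family of subgroups of $W^d$ has a small number of members. If $U\ne0$ and $U_f=0$, then $U$ is not reduced.*

*Proof.* Suppose $U$ is reduced. Consider the subgroups $J\le W$ which are minimal under inclusion among the groups $\beta(a,V)$ with $a\ne0$. They form a small non-empty $\emptyset$-definable family, and for each of them
$$X_J=\{a\in U:\beta(a,V)\le J\}$$
is non-zero. By Lemma 1.3 we can fix $J$ such that $X=X_J$ is not small.

Since $U_f=0$, the group $J$ is infinite. It has finite exponent, so $\bar J=J/pJ$ is infinite for some prime $p$. Let $\gamma:X\times V\to\bar J$ be induced by $\beta$. Minimality of $J$ gives
$$\gamma(x,V)=\bar J\quad\text{for all non-zero }x\in X. \tag{$\dagger$}$$
In particular $pX=0$. By Fact 1.1 there is $h<\omega$ bounding the length of chains among the groups $\gamma(X,v)$, for $v\in V$.

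Fix $d<\omega$, and linearly independent internal homomorphisms $\lambda_1,\dots,\lambda_d:\bar J\to\mathbb F_p$. For $0\le i\le d$ put
$$V_i=\{v\in V:\lambda_j(\gamma(X,v))=0\text{ for all }1\le j\le i\}.$$
Each $V_{i-1}/V_i$ embeds into the internal dual of $X$, so has cardinality at most $|X|$. We claim that all but at most $h$ of these quotients are small.

Any internal subgroup $B\le V$ is the union of the subgroups
$$B[v]=\{v'\in B:\gamma(X,v')\le\gamma(X,v)\},\qquad v\in B.$$
By hypothesis there is only a small number of them, so one has small index in $B$. We can thus choose $B_0=V[v_0]$, and successively $B_i=(B_{i-1}\cap V_i)[v_i]$, such that $B_i$ has small index in $V_i$. The groups $I_i=\gamma(X,v_i)$ form a descending chain, and $\lambda_i(I_i)=0$ for $i\geq1$. If $I_i=I_{i-1}$, then $B_{i-1}\le V_i$, and $V_{i-1}/V_i$ is small. This proves the claim.

Now consider the internal pairing
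$$X^d\times V\to\mathbb F_p,\qquad(\bar x,v)\mapsto\sum_i\lambda_i(\gamma(x_i,v)).$$
Its right kernel is $V_d$. If $R$ is its left kernel, then $|X^d:R|=|V:V_d|$. By the claim, this is at most $|X|^h$ times a small number.

We replace $R$ by a definable subgroup. For $\bar x\in X^d$ let $I(\bar x)\le\bar J^d$ be the image of $v\mapsto(\gamma(x_i,v))_{i\le d}$, and for $I\le\bar J^d$ put $R_I=\{\bar y\in X^d:I(\bar y)\le I\}$. A tuple $\bar x$ lies in $R$ iff the functional $\bar w\mapsto\sum_i\lambda_i(w_i)$ vanishes on $I(\bar x)$. So $R$ is the union of the subgroups $R_{I(\bar x)}$ with $\bar x\in R$. Again there is only a small number of them, and some $R_I$ has small index in $R$. Put $Y=X^d/R_I$. As $X$ is not small,
$$|Y|\le|X|^{h+1}.$$

Let $t$ consist of the canonical parameters of $J$ and of the preimage of $I$ in $W^d$. Then $X$ and $Y$ are $t$-definable, and $t$ lies in a small $\emptyset$-definable set by hypothesis. Let $\varphi_i:X\to Y$ be induced by the inclusion of the $i$-th coordinate. Suppose $\sum_ic_i\varphi_i(x)=0$, with $c_i\in\mathbb F_p$ not all zero. Then $(c_1x,\dots,c_dx)\in R$, so the non-zero functional $\sum_ic_i\lambda_i$ vanishes on $\gamma(x,V)$, and $x=0$ by $(\dagger)$. Hence the $\varphi_i$ span a non-singular system of dimension $d$ from $X$ to $Y$ over $t$.

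Proposition 3.2 now gives a non-singular system to $X\le U$ over $t$, of dimension at least $d/(h+1)$. Since $h$ does not depend on $d$, this contradicts Proposition 2.3 for large $d$. □

**Theorem 4.4.** *If $W$ is infinite, there is a $\emptyset$-definable subgroup $V_0\le V$ such that $\beta(U,V_0)$ is finite and $\log|V:V_0|\lesssim(\log|W|)^3$.*

*Proof.* Put $r=\lceil\log|W|\rceil$ and $s=2^{r^2}$. An internal subgroup of $W^d$ is internally generated by $dr$ elements, so there are at most $s^{d^2}$ of them. The hypothesis on $W$ in Proposition 4.3 therefore holds for $W$ and its definable quotients.

Let $V_0$ be the least $\emptyset$-definable subgroup of $V$ with $\log|V:V_0|\lesssim r^3$, and $W_0$ the greatest finite $\emptyset$-definable subgroup of $W$. Replace $V$ by $V_0$ and $W$ by $W/W_0$, and then factor out the annihilator of $V$ in $U$. We have to show that $U=0$.

Let $N\le U$ be small and $\emptyset$-definable, with annihilator $V_1\le V$. Then $V/V_1$ embeds into the group of internal homomorphisms $N\to W$, so $\log|V:V_1|\le r\log|N|\lesssim r^3$. By minimality $V_1=V$, whence $N=0$. Thus $U$ is reduced.

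Since $V$ has no proper $\emptyset$-definable subgroup of finite index, Lemma 4.1 applied to $U_f\times V$ shows that $\beta(U_f,V)$ is finite, and therefore zero. So $U_f=0$. Now Proposition 4.3 yields $U=0$. □

## 5. GROUPS AND RINGS

Recall from Section 1 that the derived subgroup of a definable group is definable over the same parameters.

**Theorem 5.1.** *Let $G$ be a $\emptyset$-definable group in an ultraproduct of finite structures with $\omega$-categorical theory. Then $G$ has a $\emptyset$-definable subgroup $H$ such that $H'$ is finite and*
$$\log|G:H|\lesssim(\log|G'|)^3 .$$

*Proof.* If $G'$ is finite, take $H=G$. Otherwise put $C=C_G(G')$. Then $G/C$ embeds into the group of internal automorphisms of $G'$, so $\log|G:C|\le(\log|G'|)^2$. If $C'$ is finite, take $H=C$.

In the remaining case, note that $C'\le G'\cap C\le Z(C)$. So commutation induces a bilinear map $C/Z(C)\times C/Z(C)\to C'$. Let $H$ be the preimage in $C$ of the subgroup $V_0$ given by Theorem 4.4. Then $H'\le[C,H]$ is finite, and $\log|C:H|\lesssim(\log|C'|)^3\le(\log|G'|)^3$. □

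In terms of finite groups, this reads as follows.

**Corollary 5.2.** *Let $G$ be an $\omega$-categorical pseudofinite group. There are a sentence $\sigma$ true in $G$ and $k<\omega$ such that every finite group $F\models\sigma$ has a characteristic subgroup $H$ with $|H'|\le k$ and $\log|F:H|\le k(\log|F'|)^3$.*

*Proof.* Otherwise, for each $k$ choose a finite group $F_k$ which satisfies the first $k$ sentences of $\mathrm{Th}(G)$ and has no such subgroup. A non-principal ultraproduct $G^*$ of the $F_k$ is a model of $\mathrm{Th}(G)$. For some $n$ the products of $n$ commutators form a subgroup of $G^*$, and hence of almost all $F_k$. So $(G^*)'$ is the ultraproduct of the $F_k'$. The formula given by Theorem 5.1 now defines, in almost all $F_k$, a characteristic subgroup satisfying both bounds with a fixed constant. This contradicts the choice of the $F_k$. □

The count in [MT] requires $x\mapsto([g_1,x],[g_2,x])$ to be onto $(G')^2$ for *all* $g_1,g_2$ independent modulo the centre. Macpherson and Tent suggest looking for a counterexample in which this fails sparsely. The next result needs surjectivity for only *one* tuple of each length. It assumes that $G'$ is *stably embedded*, meaning that every definable subset of a power of $G'$ is definable with parameters from $G'$. The structure induced on $G'$ may be arbitrary.

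**Corollary 5.3.** *Let $G$ be an $\omega$-categorical group of class two, with no $\emptyset$-definable subgroup strictly between $Z(G)$ and $G$. Suppose $G'$ is infinite and stably embedded, and for every $d<\omega$ there are $g_1,\dots,g_d$ such that $x\mapsto([g_i,x])_{i\le d}$ maps $G$ onto $(G')^d$. Then $G$ is not pseudofinite.*

*Proof.* The hypotheses depend only on the theory, so suppose $G$ is an ultraproduct of finite groups. Put $s=|G'|$, and consider commutation on $U=V=G/Z(G)$, with values in $W=G'$. The parameters of a definable family of subgroups of $W^d$ realize only finitely many types. So its members are defined by finitely many formulas with parameters from $W$, and their number is small.

The case $d=1$ shows that $U_f\ne U$, whence $U_f=0$. By Proposition 4.3 the group $U$ is not reduced, so it is itself small. But $|U|\ge s^d$ for every $d<\omega$, a contradiction. □

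Finally, we record what Section 4 gives for subgroups and for rings.

**Corollary 5.4.**

1. *Let $G$ be a definable group of class two in $M$, and $H$ an infinite definable subgroup. Then $H$ has a definable subgroup $H_0$ of finite index with $\log|[H_0,G]|\lesssim(\log|H|)^2$.*
2. *Let $R$ be a definable ring in $M$, not necessarily associative, and $R^2$ the additive group generated by the products. Then $R$ has a definable additive subgroup $I$ such that $RI+IR$ is finite and $\log|R:I|\lesssim(\log|R^2|)^3$.*

*Proof.* Name the parameters. For (1), apply Theorem 4.2 to commutation on $HZ(G)/Z(G)\times G/Z(G)$; if the first factor is finite, take $H_0=H\cap Z(G)$. For (2), we may assume that $R^2$ is infinite. Apply Theorem 4.4 to the multiplication and to its opposite, and intersect the two subgroups obtained. □

**Question 5.5.** *Can the index in Theorem 5.1 be bounded by a power of $|G'|$? The conjecture of Macpherson and Tent asserts that it can be made finite.*

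## REFERENCES

[Ba] W. Baur, *$\aleph_0$-categorical modules*, J. Symbolic Logic 40 (1975), 213–220.

[BCM] W. Baur, G. Cherlin and A. Macintyre, *Totally categorical groups and rings*, J. Algebra 57 (1979), 407–440.

[BL] G. M. Bergman and H. W. Lenstra, *Subgroups close to normal subgroups*, J. Algebra 127 (1989), 80–97.

[CH] G. Cherlin and E. Hrushovski, *Finite structures with few types*, Annals of Mathematics Studies 152, Princeton University Press, 2003.

[DW] J. Dobrowolski and F. O. Wagner, *On $\omega$-categorical groups and rings of finite burden*, Israel J. Math. 236 (2020), 801–839.

[EW] D. M. Evans and F. O. Wagner, *Supersimple $\omega$-categorical groups and theories*, J. Symbolic Logic 65 (2000), 767–776.

[HP] E. Hrushovski and A. Pillay, *Weakly normal groups*, Logic Colloquium '85, North-Holland, 1987, 233–244.

[In] M. Invitti, *Omega-categorical groups and rings of finite dimension*, arXiv:2511.07492.

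[Ma] H. D. Macpherson, *Absolutely ubiquitous structures and $\aleph_0$-categorical groups*, Quart. J. Math. 39 (1988), 483–500.

[MT] D. Macpherson and K. Tent, *Omega-categorical pseudofinite groups*, arXiv:2403.17684.

[Ne] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954), 236–248.

[Sc] G. Schlichting, *Operationen mit periodischen Stabilisatoren*, Arch. Math. 34 (1980), 97–99.

[Wa] F. O. Wagner, *Groups in simple theories*, preprint, 1997.
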